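# Reconstructing singular spaces from noisy point samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm that receives a finite unlabelled point set within Hausdorff distance ε of an unknown compact subanalytic set $X\subset\mathbb R^N$ and returns a filtered simplicial complex. For all sufficiently small ε, an ambient isotopy moving points by at most $\varepsilon^{\alpha}$, where $\alpha=\alpha(X)>0$, carries this complex onto $X$ with its canonical Whitney stratification. There is no restriction on the dimension, the number of strata or the singularities. The underlying result is that every first-order property of $X$ can be read off from all sufficiently good samples. For semialgebraic sets we obtain the optimal error $O(\varepsilon)$. Reconstruction is also possible under Gaussian noise of fixed variance. It is impossible if one assumes only that $X$ is Whitney stratified.

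## 1. Introduction

### 1.1 Previous results

Smooth submanifolds can be triangulated from dense samples [AmB, BG]. For singular compact sets, the general theory recovers homology or homotopy type, assuming positive weak feature size or positive μ-reach respectively [CL, CCL]. These invariants do not see singularities.

The singular structure has been reconstructed in special cases: metric graphs [A+], generic planar semialgebraic sets from their pixelations [NR], and linearly embedded 2-complexes [Bo]. In higher dimensions, local homology can be used to group sample points into strata [BWM], and it can be recovered away from the boundaries of strata [Mi]. Unions of immersed closed manifolds [AaB] and real algebraic sets [GMSS] can be estimated as sets, without recovery of their singular topology.

The strongest general result on stratified topology that we know is due to Mäder and Waas [MW]. They treat compact Łojasiewicz–Whitney spaces with **two strata** whose singular points are **detected by their tangent cones**. They prove convergence of an estimated singular stratum and of a persistent stratified homotopy type. The tangent cone hypothesis already excludes two tangent circles. They leave the case of more strata open and single out the Whitney umbrella as an obstacle [MW, §§1.3, 5].

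For definable sets we remove both restrictions. We also recover the stratified ambient isotopy type, which is much finer than the stratified homotopy type.

### 1.2 Setting

Distances are taken in the maximum norm. We put $d(x,\emptyset)=\infty$, $d_H(\emptyset,\emptyset)=0$, and $d_H(A,\emptyset)=\infty$ for $A\neq\emptyset$. For rational $\varepsilon\in(0,1]$, an *ε-sample* of a nonempty compact set $X\subset\mathbb R^N$ is a finite set $P\subset\mathbb Q^N$ with $d_H(P,X)\le\varepsilon$. It need not meet $X$.

Let $\mathbb R_X=(\mathbb R,<,+,\cdot,0,1,X)$. A *formula* is a first-order formula without parameters in this language, and $\varphi(X)$ is the set that $\varphi$ defines. Call $X$ **tame** if $\mathbb R_X$ is o-minimal and every definable function $\mathbb R\to\mathbb R$ is eventually bounded by an iterate of $\exp$. Call $X$ **polynomially tame** if polynomial bounds suffice.

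Compact semialgebraic and subanalytic sets are polynomially tame. Compact sets definable in $\mathbb R_{\mathrm{an},\exp}$, or in the Pfaffian closure of $\mathbb R_{\mathrm{an}}$, are tame [DM, LMS].

Fix an integer $p\ge2$. The *canonical Whitney filtration* $X=X_N\supset\dots\supset X_0$ is defined by $X_{k-1}=X_k\setminus S_k$. Here $S_k$ is the largest relatively open subset of $X_k$ that is a $k$-dimensional $C^p$ submanifold and over which every $S_l$, $l>k$, satisfies Whitney's condition (b).

For tame $X$, each $X_k$ is compact. It has dimension at most $k$, because smoothness and condition (b) hold generically [DM, Lo]. These two conditions are first-order, so $X_k$ is defined by a formula independent of $X$.

A **δ-reconstruction** of $X$ is a chain $K_0\subset\dots\subset K_N$ of finite simplicial complexes in $\mathbb R^N$, with rational vertices, for which there is an ambient isotopy $(\Phi_s)_{s\in[0,1]}$ satisfying
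$$\Phi_0=\mathrm{id},\qquad \sup_{s,x}|\Phi_s(x)-x|\le\delta,\qquad \Phi_1(|K_k|)=X_k\quad(0\le k\le N).$$

### 1.3 Results

**Theorem A (reconstruction).** *There is an algorithm, depending only on $N$ and $p$, with the following property. For every tame $X\subset\mathbb R^N$ there are $\varepsilon_0>0$ and a function $e$ with $e(0^+)=0$ such that, given any $\varepsilon\le\varepsilon_0$ and any ε-sample of $X$, the algorithm returns an $e(\varepsilon)$-reconstruction of $X$.*

*If $X$ is polynomially tame, one can take $e(\varepsilon)=\varepsilon^\alpha$ with $\alpha=\alpha(X)>0$. The running time on these inputs is then bounded by a polynomial, depending on $X$, in $1/\varepsilon$ and the input length.*

So the homeomorphism type, the embedding up to isotopy, the poset of strata, the stratified homotopy type, the exit-path ∞-category and intersection homology are all recovered exactly. The algorithm is given no equations, degrees, dimensions or feature sizes. The proof works equally for any other filtration by compact sets defined by fixed formulas.

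Theorem A is deduced from a general inference principle.

**Theorem B (first-order inference).** *There is an algorithm with input $(\varphi,P,\varepsilon)$ such that the following holds for every formula $\varphi$, every tame $X$, all $\varepsilon\le\varepsilon_0(\varphi,X)$ and all ε-samples $P$ of $X$.*

1. *If $\varphi$ is a sentence, the algorithm returns its truth value in $\mathbb R_X$.*
2. *If $\varphi(X)$ is bounded, it returns a finite set within Hausdorff distance $e_{\varphi,X}(\varepsilon)$ of $\overline{\varphi(X)}$, where $e_{\varphi,X}(0^+)=0$.*

*For fixed $\varphi$ and polynomially tame $X$, the error is at most a positive power of ε, and the running time is polynomial in $1/\varepsilon$ and the input length.*

**Theorem C (optimal rate).** *There is an algorithm, depending only on $N$ and $p$, such that for every nonempty compact semialgebraic $X\subset\mathbb R^N$, with arbitrary real coefficients, all $\varepsilon\le\varepsilon_0(X)$ and all ε-samples, it returns a $C(X)\varepsilon$-reconstruction of $X$.*

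**Theorem D (Gaussian noise).** *Let $\mu$ be a probability measure with tame support $X$. Suppose that $\mu(B(x,r))\ge cr^b$ for $x\in X$ and $r\le1$, with unknown $b,c>0$. We observe $Z_i+\sigma\xi_i$ for $i\le n$, where the $Z_i\sim\mu$ and the standard Gaussian vectors $\xi_i$ are all independent. There is an estimator, depending only on $N,p,\sigma$, whose output is almost surely a $\delta_n$-reconstruction of $X$ for all large $n$, with $\delta_n\to0$.*

Section 7 shows that the rate in Theorem C is optimal, that $\varepsilon_0$ must depend on $X$, and that Whitney regularity cannot replace definability. We do not claim that the algorithms are practical: their constants and exponents are enormous. We do not know the best rate for subanalytic sets.

### 1.4 Method

A sample says nothing about whether a given point lies exactly on $X$, so formulas cannot be evaluated on it directly. We show that quantifiers and negations can be replaced, uniformly in $X$, by a few operations on *compact* sets (§2). Each operation can be imitated on point clouds at the cost of passing to a coarser scale (§3). Finally, "this formula defines a triangulation of $X$" is a sentence. We can therefore find a correct formula and then estimate the map that it defines (§4).

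Searching through hypotheses in this way is Gold's identification by enumeration [Go]; see [DP] for a statistical counterpart. Hierarchies of scales are common in real geometry [BPR, GV]. Treating complements through limits of closed sets is in the spirit of [Wi]. Standard facts about o-minimal structures are taken from [vdD], and effective quantifier elimination for semialgebraic sets from [BPR].

## 2. Replacing formulas by operations on compact sets

Let $I=[-1,1]$, and let $\tau(x)=x/(1+|x|)$ act on each coordinate. It is a 1-Lipschitz semialgebraic homeomorphism $\mathbb R^n\to(-1,1)^n$. Both $\tau$ and $\tau^{-1}$ preserve rational points. For compact sets write
$$A\ominus B=\overline{A\setminus B}.$$

An **expression** is a finite tree denoting a compact subset of some $I^n$. We call $n\ge0$ its arity. Each leaf is either a compact semialgebraic subset of a cube $I^k$, defined over $\mathbb Q$, or a symbol for $\tau(X)$. The operations are
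$$\cup,\quad\cap,\quad\ominus,\quad\times,\quad\text{and images under coordinate maps }x\mapsto(x_{i_1},\dots,x_{i_k}).$$
The value $T(X)$ of an expression $T$ is defined by a formula computable from $T$. We often drop $X$ from the notation.

**Lemma 2.1.** *Let $\pi:I^{n+1}\to I^n$ forget the last coordinate. From expressions $A,B$ of arity $n+1$ one can compute expressions $C_j,D_j$, for $0\le j\le n$, such that*
$$\pi(A\setminus B)=\bigcup_{j=0}^n(C_j\setminus D_j)$$
*for every compact $X$ with $\mathbb R_X$ o-minimal.*

*Proof.* Put $S=\pi(A\setminus B)$ and $J=[0,1]$. The set
$$V=\{(z,t)\in I^{n+1}\times J: d(z,B)\le t\}$$
is given by an expression, since it is a projection of $(I^{n+1}\times J\times B)\cap\{(z,t,b):|z-b|\le t\}$. Hence so is
$$W=(\pi\times\mathrm{id})\big((A\times J)\ominus V\big)\subset I^n\times J.$$
Write $W_t=\{y:(y,t)\in W\}$.

The set $(A\times J)\setminus V$ consists of the $(z,t)\in A\times J$ with $t<d(z,B)$. Its closure is stable under $(z,t)\mapsto(z,ct)$ for $c\in[0,1]$, and its points satisfy $t\le d(z,B)$. Therefore
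$$W_t\subset W_s\quad(s\le t),\qquad S=\bigcup_{t>0}W_t.\tag{1}$$

For an expression $C$ of arity $n$, define expressions
$$D=\{y:(y,0)\in(C\times J)\ominus W\},\qquad C'=\pi\big((A\cap(D\times I))\ominus B\big).$$
Projection commutes with closure on bounded sets, so $C'=\overline{S\cap D}\subset D\subset C$.

If $y\in C\setminus S$, then $(y,t)\notin W$ for all $t>0$, so $y\in D$. Thus $C\setminus D\subset S$. Since $S\cap D=S\cap C'$, we get
$$S\cap C=(C\setminus D)\cup(S\cap C').\tag{2}$$

We claim that $\dim C'<\dim C$ if $C\ne\emptyset$. Otherwise $\dim(S\cap D)=\dim C$. Then $S\cap D$ contains a nonempty relatively open subset $U$ of $C$ [vdD, Ch. 4, §1]. By (1), the closed sets $W_{1/k}$ cover $U$. By Baire's theorem, one of them contains a nonempty open subset $U'$ of $U$. By (1) again, $U'\times[0,1/k]\subset W$. This is a neighbourhood of $U'\times\{0\}$ in $C\times J$, so $U'\cap D=\emptyset$. This contradicts $U'\subset D$ and proves the claim.

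Now put $C_0=I^n$ and $C_{j+1}=C_j'$, and let $D_j$ be the expression $D$ built from $C_j$. The claim gives $C_{n+1}=\emptyset$. Iterating (2) proves the lemma. ∎

It is essential that these expressions do not depend on the unknown set $X$.

**Proposition 2.2.** *From a formula $\varphi(x_1,\dots,x_n)$ one can compute an expression $T_\varphi$ such that $T_\varphi(X)=\overline{\tau(\varphi(X))}$ for every compact $X$ with $\mathbb R_X$ o-minimal.*

*Proof.* By induction on $\varphi$ we compute finitely many expressions $A_j,B_j$ with
$$\tau(\varphi(X))=\bigcup_j(A_j\setminus B_j).\tag{3}$$
Then $T_\varphi=\bigcup_j(A_j\ominus B_j)$ works. By introducing quantified variables, we may assume that the predicate $X$ is applied only to tuples of distinct variables.

Such an occurrence of $X$ gives a coordinate permutation of $\tau(X)\times I^{n-N}$, minus $\partial I^n$.

Any other atomic formula gives a semialgebraic subset of $I^n$ defined over $\mathbb Q$. This is a finite union of sets $I^n\cap\{f=0,\ g_1>0,\dots,g_r>0\}$. Each of these is a difference of compact semialgebraic sets.

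Sets of the form (3) are closed under union, intersection and complement, because
$$(A\setminus B)\cap(A'\setminus B')=(A\cap A')\setminus(B\cup B'),\qquad I^n\setminus(A\setminus B)=(I^n\setminus A)\cup B.$$
Negation corresponds to complement followed by intersection with $I^n\setminus\partial I^n$. An existential quantifier corresponds to $\pi$, which commutes with unions, so Lemma 2.1 applies. ∎

For a sentence, $I^0$ is a point, and $\varphi$ is true exactly when $T_\varphi(X)\ne\emptyset$.

## 3. Evaluating expressions on samples

For compact $A,B\subset I^n$ and $t>0$, put
$$\lambda^\cap(t)=d_H\big(\{a\in A:d(a,B)\le4t\},\,A\cap B\big),$$
$$\lambda^\ominus(t)=d_H\big(\{a\in A:d(a,B)>4t\},\,A\ominus B\big).$$
Both tend to $0$ as $t\to0$. In the first case, compact sets decrease to $A\cap B$. In the second, the sets increase to a dense subset of the compact set $A\ominus B$. If $A$ and $B$ are definable, so are these functions near $0$.

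**Lemma 3.1.** *Let $\hat A,\hat B$ be finite sets within Hausdorff distance δ of $A,B$ respectively. Split $\hat A$ into*
$$\mathrm{Near}=\{a\in\hat A:d(a,\hat B)\le2\delta\},\qquad\mathrm{Far}=\hat A\setminus\mathrm{Near}.$$
*Then $d_H(\mathrm{Near},A\cap B)\le\delta+\lambda^\cap(\delta)$ and $d_H(\mathrm{Far},A\ominus B)\le\delta+\lambda^\ominus(\delta)$.*

*Proof.* Suppose $a\in A$, $\hat a\in\hat A$ and $|a-\hat a|\le\delta$. The triangle inequality gives
$$a\in B\ \Longrightarrow\ \hat a\in\mathrm{Near}\ \Longrightarrow\ d(a,B)\le4\delta.$$
Every point of $A$ and every point of $\hat A$ occurs in such a pair. These implications give the first bound, and their contrapositives give the second. ∎

A **gauge** is a nondecreasing function $\omega:(0,1]\to(0,1]$ with $\omega(t)\ge t$ and $\omega(0^+)=0$. Write $\omega^k$ for its $k$-th iterate. Given $(P,\varepsilon)$ and an expression $T$, we compute a finite set $\hat T_\omega$ from the leaves, which have height $0$, upwards.

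- At a leaf $\tau(X)$, take $\tau(P)$.
- At a semialgebraic leaf, take the points of the grid of mesh $1/\lceil1/\varepsilon\rceil$ in the cube that lie within ε of the leaf.
- At a union, product or coordinate map, apply that operation.
- At a node $\cap$ or $\ominus$ of height $k+1$, take Near or Far respectively, with $\delta=\omega^k(\varepsilon)$.

Call ω **adequate** for $(T,X)$ if, at each node $\cap$ or $\ominus$ of $T$, the corresponding function λ satisfies $t+\lambda(t)\le\omega(t)$ for all small $t$.

**Lemma 3.2.** *If ω is adequate for $(T,X)$ and $T$ has height $h$, then $d_H(\hat T_\omega,T(X))\le\omega^h(\varepsilon)$ for all sufficiently small ε and all ε-samples of $X$.*

*Proof.* Take ε so small that the finitely many adequacy inequalities hold at $t=\omega^k(\varepsilon)$ for all $k\le h$. We show that the error at height $k$ is at most $\omega^k(\varepsilon)$. At the leaves it is at most ε. Unions, products and coordinate maps do not increase it. At the remaining nodes, Lemma 3.1 gives the inductive step. ∎

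We use the computable gauges
$$\omega_*(t)=\frac1{\log^*(1/t)},\qquad \omega_m(t)=\frac1{\lfloor t^{-1/m}\rfloor}\in[t^{1/m},2t^{1/m}]\quad(m\ge1).$$
Here $\log^*s$ is the number of applications of $\log_2$ needed to bring $s$ below $1$. For fixed $T$ and any one of these gauges, $\hat T_\omega$ is computed in time polynomial in $1/\varepsilon$ and the input length.

**Lemma 3.3.** *If $X$ is tame, then $\omega_*$ is adequate for every $T$. If $X$ is polynomially tame, then for every $T$ there is an $m$ for which the following sentence is true:*

$\psi_{T,m}$: *at every node $\cap$ or $\ominus$ of $T$, we have $t+\lambda(t)\le t^{1/m}$ for all sufficiently small $t>0$.*

*Proof.* The function $f(t)=t+\lambda(t)$ is definable, positive and tends to $0$. By the monotonicity theorem it is continuous and strictly increasing near $0$. By tameness, for some $k$ we have $1/f^{-1}(1/s)\le\exp^{\circ k}(s)$ for large $s$. Taking $s=1/f(t)$ gives
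$$f(t)\le1/\log^{\circ k}(1/t)\le\omega_*(t)$$
for small $t$. A bound $s^m$ gives $f(t)\le t^{1/m}$ in the same way. There are only finitely many nodes. ∎

**Proof of Theorem B(1).** Evaluate $T_\varphi$ with $\omega_*$, and answer "true" if the result is nonempty. By Lemmas 3.2 and 3.3, for small ε the result is at finite Hausdorff distance from $T_\varphi(X)$. So it is empty exactly when $T_\varphi(X)$ is. ∎

**Corollary 3.4 (selection).** *Let $\sigma_1,\sigma_2,\dots$ be a computable sequence of sentences. Test $\sigma_j$ for $j=1,\dots,\lfloor1/\varepsilon\rfloor$ in order, and stop at the first answer "true". Suppose $X$ is tame and some $\sigma_j$ is true. Then, for all sufficiently small ε and all ε-samples, this procedure returns the least true index $j_0$. On these inputs it runs in polynomial time.*

*Proof.* For small ε, the first $j_0$ tests are all correct, and no others are run. ∎

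**Proof of Theorem B(2).** Let $T=T_\varphi$ have height $h$. Compute $\hat T_{\omega_*}$, and run selection on the sentences $(\psi_{T,m})_{m\ge1}$. If selection returns an index $m$ and
$$d_H(\hat T_{\omega_m},\hat T_{\omega_*})\le2\omega_*^h(\varepsilon),\tag{4}$$
put $\hat T=\hat T_{\omega_m}$. Otherwise put $\hat T=\hat T_{\omega_*}$. For tame $X$ and small ε, in both cases $d_H(\hat T,T(X))\le3\omega_*^h(\varepsilon)$.

If $X$ is polynomially tame, then for small ε selection returns a fixed $m$ for which $\omega_m$ is adequate. Since $\omega_m^h(\varepsilon)\le\omega_*^h(\varepsilon)$ for small ε, condition (4) holds. The error is then at most $\omega_m^h(\varepsilon)=O(\varepsilon^{1/m^h})$, and the running time is polynomial.

Return $\tau^{-1}(\hat T\cap(-1,1)^n)$. Since $\varphi(X)$ is bounded, $T(X)$ is a compact subset of the open cube, and $\tau^{-1}$ is Lipschitz on a neighbourhood of it. Constants are absorbed by decreasing the exponent and $\varepsilon_0$. ∎

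## 4. Proof of Theorem A

Call a continuous map $h$, from $\mathbb R^n$ or a cube in $\mathbb R^n$ to $\mathbb R^n$, **triangular** if each $h_i$ depends only on $x_1,\dots,x_i$ and is strictly increasing in $x_i$. Let $\mathcal T_n$ be the set of triangular maps $\mathbb R^n\to\mathbb R^n$ with $h-\mathrm{id}$ bounded.

Each $h\in\mathcal T_n$ is bijective, as one sees by solving for the coordinates in order. It is also proper, so it is a homeomorphism. Moreover, $\mathcal T_n$ is convex. This convexity will provide our isotopies.

A *rational polyhedron* is a finite union of simplices with rational vertices. Equivalently, it is a compact set defined by a Boolean combination of rational linear inequalities.

The next lemma is a form of the classical triangulation theorem; compare [vdD, Ch. 8] and [Va]. We include a proof because we need the shape of the map.

**Lemma 4.1.** *Let $\mathcal A$ be a finite family of compact subsets of $\mathbb R^n$, definable in an o-minimal expansion of the real field. There are $L\in GL_n(\mathbb Q)$ and a definable $h\in\mathcal T_n$ such that $(L\circ h)^{-1}(A)$ is a rational polyhedron for every $A\in\mathcal A$.*

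*Proof.* We use induction on $n$. The case $n=0$ is trivial, as is the case where all the sets are empty.

Let $F$ be the union of the topological boundaries of the members of $\mathcal A$. It is compact, of dimension less than $n$. Consider the directions for which every parallel line meets $F$ in a finite set. By the good directions lemma [vdD, Ch. 7, §4], they are dense. They form a definable set, which therefore has interior and contains a rational direction. After a rational linear change of coordinates, the projection $\pi:\mathbb R^n\to\mathbb R^{n-1}$ has finite fibres on $F$.

*Covering $F$ by graphs.* Decompose $F$ into cells, and triangulate $\pi(F)$ compatibly with their projections. Then $F$ is a finite union of graphs of continuous definable functions, each defined on the image of an open simplex.

At a boundary point of such a simplex, the cluster set of the function is a nonempty interval contained in a fibre of $F$. It is therefore a single point. So the function extends continuously to the image of the closed simplex. By the definable Tietze theorem [vdD, Ch. 8, §3], it extends to a bounded continuous definable function on $\mathbb R^{n-1}$.

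Sorting these functions pointwise gives bounded continuous definable functions $f_1\le\dots\le f_m$ whose graphs cover $F$. Add $i\cdot\min(1,d(y,\pi F))$ to $f_i(y)$. The graphs still cover $F$, and the following definable sets are compact:
$$Z_i=\{f_i=f_{i+1}\},\qquad E_{A,i,j}=\{y:\{y\}\times[f_i(y),f_j(y)]\subset A\}\quad(i\le j).$$
The endpoints of the components of a vertical fibre of $A$ lie in $F$. Hence
$$A=\bigcup_{i\le j}\{(y,t):y\in E_{A,i,j},\ f_i(y)\le t\le f_j(y)\}.\tag{5}$$

*Straightening the graphs.* Apply the inductive hypothesis to all the $Z_i$ and $E_{A,i,j}$. After a rational linear change of the first $n-1$ coordinates, their preimages under some definable $h'\in\mathcal T_{n-1}$ are rational polyhedra. Put
$$g_1=0,\qquad g_{i+1}(y)=g_i(y)+\min\big(1,d(y,h'^{-1}Z_i)\big).$$
Since we use the maximum norm, these functions are piecewise linear over $\mathbb Q$. Also, $g_i(y)=g_{i+1}(y)$ exactly when $f_i(h'(y))=f_{i+1}(h'(y))$.

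Let $u(y,\cdot)$ be the increasing bijection of $\mathbb R$ that sends each $g_i(y)$ to $f_i(h'(y))$, is affine between these points, and has slope $1$ outside $[g_1(y),g_m(y)]$.

The function $u$ is continuous on each closed band $g_i(y)\le t\le g_{i+1}(y)$. At points where the band collapses, this holds because $u$ is squeezed between $f_i\circ h'$ and $f_{i+1}\circ h'$. So $u$ is continuous, and $h=(h',u)$ is a definable element of $\mathcal T_n$. By (5),
$$h^{-1}(A)=\bigcup_{i\le j}\{(y,t):y\in h'^{-1}E_{A,i,j},\ g_i(y)\le t\le g_j(y)\},$$
which is a rational polyhedron. ∎

For a positive integer $R$, let $\Omega_R=[-R,R]^N$.

**Lemma 4.2.** *If $G,h:\Omega_R\to\mathbb R^N$ are triangular, there is an ambient isotopy with $\Phi_1\circ G=h$ that moves points by at most $\|G-h\|_\infty$.*

*Proof.* Let $\rho:\mathbb R^N\to\Omega_R$ truncate each coordinate to $[-R,R]$. Extend $h$ by $\bar h(x)=h(\rho(x))+x-\rho(x)$, and extend $G$ in the same way. Then $\bar G,\bar h\in\mathcal T_N$ and $\|\bar G-\bar h\|_\infty=\|G-h\|_\infty$. Take
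$$\Phi_s=\big((1-s)\bar G+s\bar h\big)\circ\bar G^{-1}.\qquad∎$$

**Lemma 4.3.** *From $R$, ε and a finite nonempty set $\hat\Gamma\subset\mathbb Q^{2N}$ one can compute a rational piecewise linear triangular map $G:\Omega_R\to\mathbb R^N$ with the following property. If $h:\Omega_R\to\mathbb R^N$ is triangular, has modulus of continuity $o_h$, and satisfies $d_H(\hat\Gamma,\operatorname{graph}h)\le\delta$, then*
$$\|G-h\|_\infty\le\delta+o_h(2\delta)+R\varepsilon+o_h(\varepsilon).$$
*For fixed $N$ and $R$, the time is polynomial in $1/\varepsilon$ and the input length.*

*Proof.* Use the grid of mesh $s=1/\lceil1/\varepsilon\rceil$ in $\Omega_R$. For a grid point $x$, choose $(x',y)\in\hat\Gamma$ minimizing $|x-x'|$, and put $\hat h(x)=y$. Then $|x-x'|\le\delta$, and $(x',y)$ lies within δ of the graph of $h$. Hence
$$|\hat h(x)-h(x)|\le\eta:=\delta+o_h(2\delta).$$

At grid points $v\in[-R,R]^i$, put
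$$G_i(v)=\varepsilon v_i+\max_{w\le v_i}\hat h_i(v_1,\dots,v_{i-1},w,0,\dots,0),$$
where $w$ ranges over grid values in $[-R,R]$. This is strictly increasing in $v_i$. Since $h$ is triangular, $|G_i(v)-h_i(v)|\le\eta+R\varepsilon$.

Extend $G_i$ affinely over the Freudenthal triangulation of $[-R,R]^i$, which is cut out by the hyperplanes $x_a\in s\mathbb Z$ and $x_a-x_b\in s\mathbb Z$. Every top-dimensional simplex has an edge parallel to the $i$-th axis. So $\partial G_i/\partial x_i>0$ on each such simplex, and $G=(G_1,\dots,G_N)$ is triangular. Interpolation adds at most $o_h(\varepsilon)$ to the error. ∎

**Proof of Theorem A.** A *certificate* consists of a matrix $L\in GL_N(\mathbb Q)$, a positive integer $R$, rational polyhedra $M_0\subset\dots\subset M_N\subset\Omega_R$, and a formula θ in $2N$ variables. Its sentence says:

> θ defines the graph of a triangular map $h:\Omega_R\to\mathbb R^N$ with $L(h(M_k))=X_k$ for $0\le k\le N$.

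Certificates and their sentences can be enumerated computably.

Every tame $X$ has a true certificate. Indeed, Lemma 4.1, applied in $\mathbb R_X$, gives one in which θ may contain real parameters. The set of parameter values that work is nonempty and definable without parameters. It therefore contains a point definable without parameters, which we substitute into θ. To find this point, choose its coordinates in turn: a nonempty definable subset of $\mathbb R$ either contains a rational number or is finite, and in the latter case we take its minimum.

The algorithm has four steps.

1. Select a certificate $(L,R,M_\bullet,\theta)$ by Corollary 3.4.
2. Apply Theorem B(2) to θ, obtaining a finite set $\hat\Gamma$.
3. Compute $G$ by Lemma 4.3.
4. Triangulate $\Omega_R$ so that the $M_k$ are subcomplexes and $G$ is affine on each simplex. Return the complexes $K_k=L(G(M_k))$.

If no certificate is selected or $\hat\Gamma$ is empty, return empty complexes. In step 4 one can use the barycentric subdivision of a hyperplane arrangement. For a fixed certificate, it has $O(1/\varepsilon)$ hyperplanes.

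For small ε, step 1 returns the first true certificate, which depends only on $X$. Let $h$ be its map. Step 2 approximates the graph of $h$ to within some $\delta(\varepsilon)\to0$. Conjugating the isotopy of Lemma 4.2 by $L$ shows that the output is an $e(\varepsilon)$-reconstruction, where
$$e(\varepsilon)=\|L\|\big(\delta(\varepsilon)+o_h(2\delta(\varepsilon))+R\varepsilon+o_h(\varepsilon)\big)\longrightarrow0.$$

Suppose $X$ is polynomially tame. Then $\delta(\varepsilon)$ is bounded by a positive power of ε. The function $o_h$ is definable, so the argument of Lemma 3.3 gives $o_h(t)\le t^\beta$ near $0$ for some $\beta>0$. Thus $e(\varepsilon)\le\varepsilon^\alpha$ for some $\alpha>0$ and all small ε. All four steps take polynomial time. ∎

## 5. Proof of Theorem C

The idea is to parametrize $X$ by numbers that can be measured with error ε and are generic for the parametrizing family.

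**Lemma 5.1.** *Let $X$ be nonempty, compact and semialgebraic. There are points $q_1,\dots,q_m\in\mathbb Q^N$ and a semialgebraic set $Y\subset\mathbb R^m\times\Omega_R$, defined over $\mathbb Q$ and with compact fibres, such that the numbers $u_i=d(q_i,X)$ are algebraically independent over $\mathbb Q$ and $X=Y_u$. The case $m=0$ is allowed.*

*Proof.* Let $f=d(\cdot,X)$, and let $k$ be the field of real numbers algebraic over $\mathbb Q(f(q):q\in\mathbb Q^N)$. Each $f(q)$ is algebraic over the field generated by the finitely many coefficients defining $X$. So $k$ has a finite transcendence basis of the form $u_i=f(q_i)$.

Some nonzero real polynomial $H$ vanishes on the graph of $f$. The equations $H(q,f(q))=0$, for $q\in\mathbb Q^N$, are linear equations over $k$ in the finitely many coefficients of $H$. They therefore have a nonzero solution over $k$. Replace $H$ by this solution. By continuity it still vanishes on the graph of $f$.

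Take a cylindrical decomposition defined over $k$ and adapted to $H$. Over each open cell of $\mathbb R^N$, the zero set of $H$ consists of finitely many disjoint continuous graphs, each defined over $k$. Since the cell is connected, $f$ coincides with one of them. Taking closures shows that the graph of $f$ is defined over $k$. Hence so is $X=f^{-1}(0)$.

Each element of $k$ is semialgebraically definable from $u$. Thus $X=Y_u$ for a family $Y$ defined over $\mathbb Q$. Finally, replace each fibre by the intersection of its closure with a fixed cube $\Omega_R\supset X$. ∎

We use the following results of Verdier [Ve, §§2, 4] on his regularity condition (w), which is first-order.

- For disjoint semialgebraic analytic submanifolds $S,S'$ with $S'\subset\overline S$, condition (w) fails only on a nowhere dense subset of $S'$.
- Consider a (w)-regular stratification of $O\times\mathbb R^N$, with $O\subset\mathbb R^m$ open, whose strata all project submersively to $O$. Every smooth vector field on $O$ lifts to a *rugose* vector field tangent to the strata.
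- Such rugose fields are continuous, form a module over the smooth functions, and have continuous local flows that preserve the strata.

**Lemma 5.2.** *Let $Y\subset\mathbb R^m\times\Omega_R$ be semialgebraic over $\mathbb Q$ with compact fibres. One can compute a dense open set $O\subset\mathbb R^m$, semialgebraic over $\mathbb Q$, with the following property. For each compact box $U\subset O$ there is a constant $C$ such that, for all $u,v\in U$, an ambient isotopy moving points by at most $C|u-v|$ carries the canonical filtration of $Y_v$ onto that of $Y_u$.*

*Proof.* The sets $\{(v,x):x\in(Y_v)_k\}$ are semialgebraic over $\mathbb Q$. Take a (w)-regular stratification of $\mathbb R^{m+N}$ compatible with them, in which every stratum not contained in $\mathbb R^m\times\Omega_R$ is open.

The usual descending induction computes such a stratification over $\mathbb Q$. At each stage, cylindrical decomposition supplies analytic pieces, and quantifier elimination computes the locus where (w) fails. Let $O$ be the complement of the closure of the critical values of the projections of the strata to $\mathbb R^m$. It is dense by the semialgebraic Sard theorem.

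Lift $\partial/\partial v_i$ to a rugose field $\xi_i$ on $O\times\mathbb R^N$. Let $\chi(x)$ be smooth, compactly supported and equal to $1$ near $\Omega_R$. Replace $\xi_i$ by $\chi\xi_i+(1-\chi)\,\partial/\partial v_i$. This is again a rugose lift tangent to the strata, and it is bounded on $U\times\mathbb R^N$.

Follow the flow of $\sum_i(u_i-v_i)\xi_i$, starting on the fibre over $v$. It covers the segment from $v$ to $u$ and has speed at most $C|u-v|$. It therefore exists up to time $1$ and gives the required isotopy. ∎

**Proof of Theorem C.** Enumerate the tuples $(Y,q_1,\dots,q_m,U)$, where $Y$ is as in Lemma 5.2, the $q_i$ are rational points, and $U\subset O$ is a compact rational box. To each attach the sentence:

> $u:=(d(q_i,X))_{i\le m}$ lies in $U$, and $X=Y_u$.

A point with algebraically independent coordinates lies in every dense open semialgebraic set defined over $\mathbb Q$. So by Lemma 5.1 one of these sentences is true. For small ε, Corollary 3.4 selects the first true one.

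Let $v$ be the coordinatewise nearest point of $U$ to $(d(q_i,P))_{i\le m}$. Then $v$ is rational and $|u-v|\le\varepsilon$.

The set $Y_v$ is known exactly, so we can compute an ε-reconstruction of it. To do so, find a true certificate for $Y_v$, in the sense of §4, by quantifier elimination. Its map $h$ is semialgebraic over $\mathbb Q$. Apply Lemma 4.3 to finer and finer samples of its graph, with finer and finer meshes, until $\|L\|\,\|G-h\|_\infty\le\varepsilon$. This inequality is decidable.

By Lemma 5.2, the resulting filtered complex is a $(C+1)\varepsilon$-reconstruction of $Y_u=X$. ∎

## 6. Proof of Theorem D

By Theorem A, it suffices to construct sets $P_n$ that are almost surely $\varepsilon_n$-samples of $X$ for all large $n$, for a known sequence $\varepsilon_n\to0$. We threshold a deconvolution estimator, as in [GPVW].

Choose a Schwartz function $\psi\ge0$ with $\psi\ge1$ on the unit ball and with compactly supported Fourier transform. A suitably rescaled square of a real band-limited Schwartz function works. For $n\ge3$, put $r=\lceil\log\log n\rceil^{-2}$, $\psi_r(x)=\psi(x/r)$ and $F=\psi_r*\mu$.

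Define $\kappa$ by $\hat\kappa(\zeta)=\hat\psi_r(\zeta)e^{\sigma^2\|\zeta\|_2^2/2}$. Then $\|\kappa\|_\infty\le Ce^{C/r^2}=n^{o(1)}$, and
$$F_n(x)=\frac1n\sum_{i\le n}\kappa(x-Z_i-\sigma\xi_i)$$
has expectation $F(x)$.

The grid $\Lambda_n=r\mathbb Z^N\cap[-1/r,1/r]^N$ has $n^{o(1)}$ points. By Hoeffding's inequality,
$$\Pr\Big(\max_{\Lambda_n}|F_n-F|>n^{-1/4}\Big)\le\exp(-n^{1/2-o(1)}).$$
By Borel–Cantelli, almost surely $|F_n-F|\le n^{-1/4}$ on $\Lambda_n$ for all large $n$. Put
$$\theta_n=n^{-1/4}+\sup_{|y|\ge r^{-1/2}}\psi(y),\qquad P_n=\{x\in\Lambda_n:F_n(x)>\theta_n\}.$$
Note that $\theta_n=O(r^M)$ for every $M$.

Take $n$ large. If $x\in\Lambda_n$ and $d(x,X)>\sqrt r$, then $F_n(x)\le\theta_n$, so $x\notin P_n$. Conversely, every $z\in X$ lies within $r/2$ of some $x\in\Lambda_n$. For this $x$,
$$F(x)\ge\mu(B(z,r/2))\ge c(r/2)^b>2\theta_n,$$
so $x\in P_n$. Thus $P_n$ is a $\sqrt r$-sample of $X$. ∎

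## 7. Sharpness

In this section an estimator is any function of $(P,\varepsilon)$, computable or not.

**Whitney regularity does not suffice.** Let $f\ge0$ be a $C^\infty$ function on $[0,1]$ whose zero set has finitely many components, and put
$$X(f)=([0,1]\times\{0\})\cup\operatorname{graph}f.$$
This is a Whitney stratified plane curve with two strata: a finite set of vertices and its complement. Near a vertex $y$, the angle between the secant $xy$ and the tangent at $x$ is $O(|x-y|)$. The same holds uniformly for $y$ in a compact subset of the regular stratum. So $X(f)$ is even Łojasiewicz–Whitney in the sense of [MW].

**Proposition 7.1.** *No estimator returns the first Betti number $b_1(X(f))$ for every such $f$ from all ε-samples with $\varepsilon\le\varepsilon_0(f)$.*

*Proof.* Suppose that one does. For $k\ge2$, choose a smooth function $\beta_k:[0,1]\to[0,1]$ with zero set $[0,\frac1{k+1}]\cup\{\frac1k\}$. We choose $c_k$, $\varepsilon_k$ and $P_k$ inductively.

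First take $c_k>0$ with $c_k\|\beta_k\|_{C^k}\le2^{-k}$ and $c_k\le2^{-k}\varepsilon_j$ for $2\le j<k$. The function $f_k=\sum_{j=2}^kc_j\beta_j$ has the same zero set as $\beta_k$, so $b_1(X(f_k))=1$. Next take a rational $\varepsilon_k\le\min(1/k,\varepsilon_0(f_k))$ and an $(\varepsilon_k/2)$-sample $P_k$ of $X(f_k)$. The estimator returns $1$ on $(P_k,\varepsilon_k)$.

The sum $f=\sum_kc_k\beta_k$ is smooth and vanishes only at $0$. So $X(f)$ is an arc, and $b_1(X(f))=0$. But $\|f-f_k\|_\infty\le\varepsilon_k/2$, so each $P_k$ is an $\varepsilon_k$-sample of $X(f)$. Since $\varepsilon_k\to0$, this is a contradiction. ∎

**The rate in Theorem C is optimal.** Suppose an estimator returned an $(\varepsilon/2)$-reconstruction of every singleton $\{x\}$ for all $\varepsilon\le\varepsilon_0(x)$. For some $k$, uncountably many $x$ satisfy $\varepsilon_0(x)\ge1/k$. Two of them lie at a distance $d\in(0,1/k)$. For rational $\varepsilon\in(d/2,d)$ they have a common ε-sample. The output lies within $\varepsilon/2$ of both points, so $d\le\varepsilon$, a contradiction. Hence $O(\varepsilon)$ cannot be improved to $o(\varepsilon)$.

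**The threshold must depend on $X$, and ε must be supplied.** An ε-sample $P$ of a segment is also an ε-sample of the semialgebraic set $P$. So no threshold $\varepsilon_0$ works for all $X$. Likewise, a rule that sees only $P$, and is correct on all sufficiently good samples of every semialgebraic set, must return a finite set on every input $P$. It therefore fails for the segment.

## References

- [A+] M. Aanjaneya, F. Chazal, D. Chen, M. Glisse, L. Guibas, D. Morozov, Metric graph reconstruction from noisy data, *Int. J. Comput. Geom. Appl.* 22 (2012).
- [AaB] E. Aamari, C. Berenfeld, A theory of stratification learning, arXiv:2405.20066.
- [AmB] N. Amenta, M. Bern, Surface reconstruction by Voronoi filtering, *Discrete Comput. Geom.* 22 (1999).
- [BG] J.-D. Boissonnat, A. Ghosh, Manifold reconstruction using tangential Delaunay complexes, *Discrete Comput. Geom.* 51 (2014).
- [Bo] Y. Bokor Bleile, Towards stratified space learning: 2-complexes, arXiv:2305.02724.
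- [BPR] S. Basu, R. Pollack, M.-F. Roy, *Algorithms in Real Algebraic Geometry*, 2nd ed., Springer, 2006.
- [BWM] P. Bendich, B. Wang, S. Mukherjee, Local homology transfer and stratification learning, *SODA* 2012.
- [CCL] F. Chazal, D. Cohen-Steiner, A. Lieutier, A sampling theory for compact sets in Euclidean space, *Discrete Comput. Geom.* 41 (2009).
- [CL] F. Chazal, A. Lieutier, Weak feature size and persistent homology, *SoCG* 2005.
- [DM] L. van den Dries, C. Miller, Geometric categories and o-minimal structures, *Duke Math. J.* 84 (1996).
- [DP] A. Dembo, Y. Peres, A topological criterion for hypothesis testing, *Ann. Statist.* 22 (1994).
- [GMSS] A. González-Sanz, G. Mordant, Á. Samperio, B. Sen, Estimation of algebraic sets: extending PCA beyond linearity, arXiv:2508.01976.
- [Go] E. M. Gold, Language identification in the limit, *Information and Control* 10 (1967).
- [GPVW] C. Genovese, M. Perone-Pacifico, I. Verdinelli, L. Wasserman, Manifold estimation and singular deconvolution under Hausdorff loss, *Ann. Statist.* 40 (2012).
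- [GV] A. Gabrielov, N. Vorobjov, Approximation of definable sets by compact families, and upper bounds on homotopy and homology, *J. London Math. Soc.* 80 (2009).
- [LMS] J.-M. Lion, C. Miller, P. Speissegger, Differential equations over polynomially bounded o-minimal structures, *Proc. Amer. Math. Soc.* 131 (2003).
- [Lo] T. L. Loi, Verdier and strict Thom stratifications in o-minimal structures, *Illinois J. Math.* 42 (1998).
- [Mi] Y. Mileyko, Another look at recovering local homology from samples of stratified sets, arXiv:1811.09033.
- [MW] T. Mäder, L. Waas, From samples to persistent stratified homotopy types, arXiv:2206.08926.
- [NR] L. Nicolaescu, B. Rowekamp, Pixelations of planar semialgebraic sets and shape recognition, arXiv:1109.2573.
- [Va] G. Valette, On subanalytic geometry, arXiv:2507.23622.
- [vdD] L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998.
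- [Ve] J.-L. Verdier, Stratifications de Whitney et théorème de Bertini–Sard, *Invent. Math.* 36 (1976).
- [Wi] A. J. Wilkie, A theorem of the complement and some new o-minimal structures, *Selecta Math.* 5 (1999).
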